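\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ae}{{A^{\rm e}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\pl}{\partial}

\begin{document}

\title{Calabi-Yau dg algebras whose $\Ext$ is not Batalin-Vilkovisky}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
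Symmetric algebras and Calabi-Yau algebras are defined by a self-duality of the diagonal bimodule, and their Hochschild cohomology is a Batalin-Vilkovisky algebra. We show that for differential graded algebras self-duality is not enough. Over any field of characteristic zero we construct a proper dg algebra that is equivalent, as a bimodule, to its linear dual, and a smooth dg algebra that is equivalent to its inverse dualising complex, such that the Gerstenhaber algebra $\Ext_\Ae(A,A)$ admits no Batalin-Vilkovisky operator at all. In particular, a weakly Calabi-Yau dg algebra need not carry any Calabi-Yau structure in the cyclic sense, and the cyclic Deligne conjecture does not extend to such algebras. The examples are noncommutative deformations built from a rigid Calabi-Yau threefold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hochschild cohomology $\HH^\bullet(A)=\Ext^\bullet_\Ae(A,A)$ of an algebra over a field $k$ is a Gerstenhaber algebra. The general theorems that promote it to a Batalin-Vilkovisky (BV) algebra start from one of two dualities:
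\begin{itemize}
\item $A$ is finite dimensional and isomorphic to the bimodule $A^*=\Hom_k(A,k)$, that is, $A$ is symmetric \cite{Tra,Men1};
\item $A$ is smooth and isomorphic to a shift of $A^!=\RHom_\Ae(A,\Ae)$, that is, $A$ is Calabi-Yau \cite{Gin}.
\end{itemize}
Both results survive a twist by a semisimple automorphism \cite{LZZ,Vol,KK}. Kowalzig \cite{Kow}, looking for a common source of these theorems, showed that a stable contraaction on $A$ makes the Hochschild complex a cyclic operad. He asked which algebras carry contraactions.

\subsection{Aims and objectives}

Over a field, that question has a short answer: contraactions are Frobenius forms up to a scalar, and the stable ones are the symmetric forms (Proposition \ref{contra}). So the criterion is once more a self-duality of the diagonal bimodule. This leads to the question we study here: is self-duality really what makes $\Ext$ a BV algebra?

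The question belongs to differential graded (dg) algebras, where two notions of Calabi-Yau algebra are in use. A proper, resp.\ smooth, dg algebra is \emph{weakly Calabi-Yau of dimension $d$} if
\[
A\simeq A^*[-d],\qquad\text{resp.}\qquad A^![d]\simeq A,
\]
in the derived category of bimodules. The terms \emph{bimodule} and \emph{almost} Calabi-Yau are also used, and the smooth version is Ginzburg's definition. Such an isomorphism is a linear form on, resp.\ a class in, Hochschild homology. A \emph{Calabi-Yau structure} is a lift of it to cyclic cohomology, resp.\ negative cyclic homology \cite{KS,BD}. This second notion is the hypothesis of the cyclic Deligne conjecture, proved in \cite{BR}.

It is known that a weakly Calabi-Yau algebra has BV cohomology when Connes' operator kills the duality class, see \cite{Men2,Abb}. This condition is automatic for ordinary algebras, for degree reasons. It is also automatic in characteristic zero for dg algebras that are both smooth and proper, by Kaledin's degeneration theorem \cite{Kal}. Criteria for the existence of cyclic lifts are given in \cite[\S2.2]{BCS}.

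To separate the two notions, it is not enough to exhibit one duality class that does not lift, since another one might. To rule out a BV structure one must do more still, since a BV operator need not come from any duality class. We are not aware of an earlier example of either phenomenon. The closest result we know is due to Jasso and Muro \cite[\S8]{JM} and lies one level lower: in characteristic two, they find a Calabi-Yau structure on a triangulated category that lifts to no bimodule isomorphism.

\subsection{Main results}

From now on, $k$ is a field of characteristic zero.

\subsubsection{Duality without a BV operator}

Our central result is proved in \S\ref{notBV} and \S\ref{higher}.

\begin{theorem}\label{A}
Let $d=0$ or $d\geq3$. There exist
\begin{enumerate}
\item a proper dg algebra $A$ over $k$ with $A\simeq A^*[-d]$, and
\item a smooth dg algebra $A$ over $k$ with $A^![d]\simeq A$,
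\end{enumerate}
in the derived category of $A$-bimodules, such that the Gerstenhaber algebra $\Ext^\bullet_\Ae(A,A)$ admits no BV operator.
\end{theorem}

Thus the theorem of Tradler and Menichi on symmetric algebras and the theorem of Ginzburg on Calabi-Yau algebras both fail for dg algebras, if their hypotheses are read as isomorphisms in the derived category. In the positive result for smooth and proper dg algebras, neither of the two finiteness conditions can be dropped.

\subsubsection{Weak and strong Calabi-Yau algebras}

The obstruction is a property of the Gerstenhaber algebra alone. It therefore excludes every cyclic refinement at once.

\begin{cor}\label{B}
Let $A$ be as in Theorem \ref{A}.
\begin{enumerate}
\item No dg algebra Morita equivalent to $A$ has a Calabi-Yau structure.
\item No action of the framed little discs operad on the Hochschild cochains of $A$ induces their usual Gerstenhaber structure.
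\item The Gerstenhaber algebra $\HH^\bullet(A)$ is not the cohomology of a cyclic operad with multiplication. In particular, it does not arise from any Hopf algebroid by the criterion of \cite{Kow}.
\end{enumerate}
\end{cor}

Conversely, a BV operator does not guarantee a cyclic refinement.

\begin{theorem}\label{C}
For every $d\geq1$ there exist a proper and a smooth weakly Calabi-Yau dg algebra of dimension $d$ whose Hochschild cohomology is a BV algebra, but which have no Calabi-Yau structure.
\end{theorem}

Among weakly Calabi-Yau algebras, having BV cohomology is therefore a nontrivial condition, and it is strictly weaker than having a Calabi-Yau structure.

\subsubsection{The method}

We take two polyvector fields on a graded affine $3$-space that preserve a volume form which is not closed. Their common centraliser is a Gerstenhaber algebra without BV operator (\S\ref{obstruction}). To make this centraliser appear in Hochschild cohomology, we couple the two fields to odd Hochschild classes of a rigid Calabi-Yau threefold and deform in that direction (\S\ref{construction}).

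The principle that duality survives a deformation when a modular class vanishes is taken from Poisson geometry, see \cite{Dol}. The role of cyclic lifts of a deformation parameter is familiar from deformed Calabi-Yau completions \cite{Kel2,Yeu}. The almost closed $1$-forms of \cite{PT} are a commutative relative of our examples. No results of these four papers are used below.

\section{Preliminaries}

Gradings are cohomological, and unadorned tensor products are over $k$.

\subsection{Batalin-Vilkovisky algebras}

We use the signs of \cite[\S2.1]{Kow}. A \emph{BV operator} on a $\mathbb Z$-graded Gerstenhaber algebra is a linear map $D$ of degree $-1$ with $D^2=0$ that \emph{generates the bracket}:
\begin{equation}\label{gen}
\{f,g\}=(-1)^{|f|}\big(D(fg)-D(f)g-(-1)^{|f|}fD(g)\big).
\end{equation}
For odd $f$ this gives
\begin{align}
D(fg)&=D(f)g-fD(g)-\{f,g\},\label{Dprod}\\
D\{f,g\}&=\{Df,g\}+\{f,Dg\}.\label{Dbr}
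\end{align}
The second identity follows by applying $D$ to the first.

\subsection{Volumes and Connes' operator}

We work with dg categories and strictly unital $A_\infty$-categories, and replace the latter by quasi-isomorphic dg categories when convenient. Such a category $A$ is \emph{proper} if its morphism complexes have finite dimensional total cohomology. It is \emph{smooth} if the diagonal bimodule is perfect. These properties, the volumes defined below, and the Gerstenhaber algebra $\HH^\bullet(A)$ are Morita invariant \cite{Toe,Kel1}.

Let $(C^\bullet(A),\delta)$ and $C_\bullet(A)$ be the normalised Hochschild cochain and chain complexes. To treat the two cases together, put
\[
V(A):=\begin{cases}
C_\bullet(A)^*\simeq\RHom_\Ae(A,A^*)&\text{in the proper case,}\\
C_\bullet(A)\phantom{^*}\simeq\RHom_\Ae(A^!,A)&\text{in the smooth case.}
\end{cases}
\]
We write $\pl$ for the differential of $V(A)$ and $B$ for Connes' operator on it, which has degree $-1$.

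\begin{dfn}
A \emph{volume} of dimension $d$ is a class $v\in H^{-d}V(A)$ whose associated bimodule morphism is invertible. A \emph{Calabi-Yau structure} is a lift of a volume to the cohomology of $(V(A)[[u]],\pl+uB)$, where $|u|=2$.
\end{dfn}

So $A$ is weakly Calabi-Yau if and only if it has a volume, and a volume that lifts satisfies $Bv=0$. For a volume $v$, the map $f\mapsto fv$ is a bijection from $\HH^\bullet(A)$ onto $H^{\bullet-d}V(A)$. The other volumes are the $gv$ with $g$ a homogeneous unit. Define
\[
B(fv)=\Delta_v(f)\,v,\qquad \theta_v:=\Delta_v(1)\in\HH^{-1}(A).
\]

We need three standard facts from noncommutative calculus, see \cite{Get1,TT,Tsy}.

First, the double commutator of $B$ with the actions of $f$ and $g$ is, up to sign, the action of $\{f,g\}$. With a suitable choice of the sign of $B$, this reads
\begin{equation}\label{calc}
\{f,g\}=(-1)^{|f|}\big(\Delta_v(fg)-\Delta_v(f)g-(-1)^{|f|}f\Delta_v(g)+\theta_vfg\big).
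\end{equation}

Second, every cochain $\mu$ acts on $V(A)$ by a Lie derivative $L_\mu$. If $\mu$ is a cocycle with even class $S$, then the Cartan-Rinehart formula gives, on cohomology,
\begin{equation}\label{cartan}
L_\mu(fv)=\pm\big(\Delta_v(Sf)-S\Delta_v(f)\big)v.
\end{equation}

Third, let $\mu\in C^2(A)$ satisfy $\delta\mu+\frac12\{\mu,\mu\}=0$ and have no component of arity zero. Adding $\mu$ to the structure maps of $A$ gives a strictly unital $A_\infty$-category. Its complexes $C^\bullet$ and $V$ have the differentials $\delta+\{\mu,-\}$ and $\pl+L_\mu$, while the bracket and $B$ are unchanged.

The next proposition is essentially known, compare \cite{Gin,Men2,Abb}.

\begin{prop}\label{curv}
For any volume $v$, the operator $\Delta'_v(f):=\Delta_v(f)-\theta_vf$ generates the bracket, and $(\Delta_v')^2=\{\theta_v,-\}$. Hence $\HH^\bullet(A)$ is a BV algebra if $Bv=0$. This holds if $v$ lifts to a Calabi-Yau structure, if $\HH^{-1}(A)=0$, or if $A$ is both smooth and proper. In the last case $\Delta_v=0$.
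\end{prop}

\begin{proof}
Equation \eqref{calc} is \eqref{gen} for $\Delta'_v$. We have $\Delta_v^2=0$, hence $\Delta_v\theta_v=0$, and $\theta_v^2=0$ as $\theta_v$ is odd. Therefore
\[
(\Delta_v')^2f=-\Delta_v(\theta_vf)-\theta_v\Delta_v(f)=\{\theta_v,f\}
\]
by \eqref{calc}. For smooth and proper $A$, the Hodge-to-de Rham spectral sequence degenerates \cite{Kal,Mat}, so $B$ vanishes on Hochschild homology.
\end{proof}

We also use the K\"unneth formula. Let $A'$ be smooth and proper, and let $v'$ and $v$ be volumes of the same type on $A'$ and $A$. Then $v'\otimes v$ is a volume on $A'\otimes A$, whose dimension is the sum of the two dimensions, and
\begin{equation}\label{kunneth}
\HH^\bullet(A'\otimes A)=\HH^\bullet(A')\otimes\HH^\bullet(A),\qquad \Delta_{v'\otimes v}=1\otimes\Delta_v .
\end{equation}
The first equality is one of graded algebras and holds because $A'$ is smooth. The second holds because $B$ is a derivation of the external product on Hochschild homology \cite[\S\S4.2--4.3]{Lod} and $\Delta_{v'}=0$. By \eqref{calc}, the bracket is the $\HH^\bullet(A')$-bilinear extension of that of $\HH^\bullet(A)$.

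\subsection{Contraactions}

The following elementary descent argument relates our setting to that of \cite{Kow}. It is not needed in later proofs. Let $A\neq0$ be an ordinary algebra. By \cite[\S6.1]{Kow}, an $\Ae$-contraaction on the right module $A$ is a linear map $\gamma\colon\Hom_k(A,A)\to A$ such that
\[
\gamma(f(a-))=\gamma(f)a,\qquad
\gamma\big(a\mapsto\gamma(g(a,-))\big)=\gamma(g(-,1)),\qquad
\gamma(a\mapsto ma)=m
\]
for all linear $f$ and bilinear $g$. It is stable for the usual left multiplication if $\gamma(a\mapsto am)=m$ for all $m$.

\begin{prop}\label{contra}
The equation $\pi(\gamma(f)a)=\pi(f(a))$ defines a bijection between contraactions $\gamma$ and Frobenius forms $\pi\colon A\to k$ up to a scalar. Stable contraactions correspond to symmetric forms. In particular, an infinite dimensional algebra has no contraaction.
\end{prop}

\begin{proof}
Given $\gamma$, let $N$ be the image of $f\mapsto\gamma(f)-f(1)$, and let $\pi\colon A\to A/N$ be the projection. The first axiom gives $\pi(\gamma(f)a)=\pi(f(a))$. Every linear map $A\to N$ has the form $a\mapsto\gamma(g(a,-))-g(a,1)$, so $\gamma$ kills it by the second axiom. With the third axiom, it follows that $\gamma$ induces an inverse of
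\[
A\to\Hom_k(A,A/N),\qquad m\mapsto\pi(m-).
\]
An infinite dimensional vector space has smaller dimension than its dual. Hence $\dim A<\infty$ and $\dim A/N=1$, so $\pi$ is a Frobenius form.

Conversely, a Frobenius form $\pi$ determines $\gamma$ by the stated equation. The axioms follow by pairing with an arbitrary element of $A$, and $\pi(N)=0$. Finally, stability says that $\pi(ma)=\pi(am)$.
\end{proof}

\section{An obstruction to Batalin-Vilkovisky operators}\label{obstruction}

By Proposition \ref{curv}, the bracket of a weakly Calabi-Yau algebra always has a generator. An obstruction must therefore make essential use of the equation $D^2=0$.

\begin{prop}\label{cert}
Let $H$ be a Gerstenhaber algebra with a decreasing filtration $F^j$ by graded subspaces such that $F^iF^j+\{F^i,F^j\}\subseteq F^{i+j}$ and $F^3=0$. Let $\theta\in F^0H^{-1}$ and $p,q\in F^1H^1$, and put
\[
\beta:=\{\theta,q\}\in F^1H^{-1},\qquad r:=\{\theta,p\}\,q\in F^2H^0.
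\]
Assume that
\begin{gather}
H^{-2}\subseteq F^1,\qquad H^0=k+k\,\theta p+k\,\theta q+F^2H^0,\label{size}\\
\beta q=0,\quad \{p,\theta q\}=-r,\quad \{p,\beta\}=\theta r,\quad
\{\theta p,\theta q\}=\{\theta q,\theta q\}=0,\label{rel}\\
\beta\notin F^2,\qquad\{\theta,r\}\neq0.\label{nonzero}
\end{gather}
Then $H$ has no BV operator.
\end{prop}

\begin{proof}
Suppose that $D$ is one. We do not assume that it respects the filtration. By \eqref{size}, the elements $D\theta$ and $D\beta$ lie in $F^1$, and
\[
Dp\equiv\kappa+\theta p',\qquad Dq\equiv\lambda+\theta q'\pmod{F^2}
\]
with $\kappa,\lambda\in k$ and $p',q'\in kp+kq$. Applying \eqref{Dprod} to $\beta q=0$ gives
\[
0=D(\beta)q-\beta D(q)-\{\beta,q\}\equiv-\lambda\beta\pmod{F^2},
\]
so $\lambda=0$. Since $\theta^2=0$, it follows that
\[
D(\theta q)=D(\theta)q-\theta D(q)-\beta\equiv-\beta\pmod{F^2}.
\]
Now \eqref{Dbr}, \eqref{rel} and $\{F^1,F^2\}=0$ yield
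\[
Dr=-\{Dp,\theta q\}-\{p,D(\theta q)\}=-\{\theta p',\theta q\}+\{p,\beta\}=\theta r.
\]
As $D(\theta)r\in F^3=0$, we obtain
\[
D^2r=D(\theta)r-\theta D(r)-\{\theta,r\}=-\{\theta,r\}\neq0,
\]
a contradiction.
\end{proof}

We next find the relations \eqref{rel} among polyvector fields. Let $P$ be the free graded commutative algebra on odd generators $a,b,c$ of degree $-1$ and even generators $x,y,z$ of degree $2$. Using left derivatives, give it the BV operator
\[
\Delta_P:=-(\pl_a\pl_x+\pl_b\pl_y+\pl_c\pl_z).
\]
The bracket it generates is
\begin{equation}\label{schouten}
\{f,g\}=-\sum_{(s,\xi)}\big((-1)^{|f|}\,\pl_sf\,\pl_\xi g+\pl_\xi f\,\pl_sg\big),
\end{equation}
where $(s,\xi)$ runs through $(a,x),(b,y),(c,z)$.

The algebra $P$ has a $\mathbb Z^3$-grading, the \emph{multiweight}, in which $a,b,c$ have the standard basis vectors as multiweights and $x,y,z$ their negatives. We call the sum of the first two coordinates the \emph{weight}, and the third coordinate the \emph{$c$-weight}. Thus $a,b$ have weight $1$, $x,y$ have weight $-1$, and $c,z$ have weight $0$. Since $a^2=b^2=0$, all weights in $P$ are at most $2$. Put
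\[
\Omega:=abc,\qquad\sigma_1:=a+y\Omega,\qquad\sigma_2:=b,\qquad h:=xac .
\]
The $\sigma_i$ have degree $-1$ and weight $1$. The element $h$ has degree and weight $0$, and $h^2=0$. Let
\[
Z:=\{g\in P\mid\{\sigma_1,g\}=\{\sigma_2,g\}=0\}.
\]

\begin{lem}\label{poly}
\
\begin{enumerate}
\item We have $\Delta_P(1+h)=-c$, and $\Delta_P(\sigma_i(1+h))+\sigma_i\Delta_P(1+h)=0$ for $i=1,2$.
\item The elements
\[
\bar\theta:=c,\qquad\bar p:=az,\qquad\bar q:=(b+x\Omega)z,
\]
of weights $0,1,1$, lie in $Z$. The space $Z^0$ has the basis $1,\ \bar\theta\bar p,\ \bar\theta\bar q,\ abz$.
\item These elements satisfy \eqref{rel}, with $\bar\beta=b+x\Omega$ and $\bar r=abz$. Moreover, $\{\bar\theta,\bar r\}=ab$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $\pl_a\Omega=bc$, $\pl_b\Omega=-ac$ and $\pl_c\Omega=ab$.

Part (i): the first formula is immediate. We have $\sigma_1(1+h)=\sigma_1$ and $\sigma_2(1+h)=b-x\Omega$. The operator $\Delta_P$ sends these to $ac=\sigma_1c$ and $bc=\sigma_2c$.

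Part (ii): by \eqref{schouten},
\[
\{\sigma_1,g\}=\pl_xg+y(bc\,\pl_x-ac\,\pl_y+ab\,\pl_z)g-\Omega\,\pl_bg,\qquad\{\sigma_2,g\}=\pl_yg .
\]
For $g=c$ and $g=az$, all terms vanish. For $g=\bar q$, the only nonzero terms are $\pl_x\bar q=\Omega z$ and $-\Omega\,\pl_b\bar q=-\Omega z$, which cancel. Next,
\[
P^0=k\oplus\big(\langle ab,ac,bc\rangle\otimes\langle x,y,z\rangle\big).
\]
A product of four odd generators is zero, so on $P^0$ the two operators reduce to $\pl_x$ and $\pl_y$. Hence $Z^0$ is spanned by $1$, $abz$, $caz=\bar\theta\bar p$ and $cbz=\bar\theta\bar q$.

Part (iii): since $\{c,-\}=\pl_z$, the elements $\bar\beta$, $\bar r$ and $\{\bar\theta,\bar r\}$ are as stated, and $\bar\beta\bar q=\bar\beta^2z=0$. From $\{az,-\}=z\pl_x-a\pl_c$ we get
\[
\{\bar p,cbz\}=-abz,\qquad\{\bar p,b+x\Omega\}=z\Omega=c\cdot abz.
\]
Finally, for $s\in\{a,b\}$, equation \eqref{schouten} gives $\{csz,cbz\}=-z(scb+csb)=0$.
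\end{proof}

\section{Deforming a rigid Calabi-Yau threefold}\label{construction}

\subsection{The threefold}

Let $E$ be the elliptic curve $\eta^2=\xi^3+1$, on which the group scheme of cube roots of unity acts by scaling $\xi$. Divide $E^3$ by the diagonal action and blow up the singular locus, which consists of $27$ geometric points. The result $X$ is a classical rigid Calabi-Yau threefold \cite{Bea}. It is smooth and projective over $k$, its canonical bundle is trivial, and
\[
h^{1,0}=h^{2,0}=h^{2,1}=0,\qquad h^{1,1}=9+27=36 .
\]

Choose a finite morphism $X\to\mathbb P^3$. Pulling back from $\mathbb P^3$ gives an ample line bundle $\cO(1)$ and a cover of $X$ by four affine open sets. Let $\cL$ be the dg category with objects $\cO(n)$, $n\in\mathbb Z$, whose morphism complexes are the ordered \v Cech complexes for this cover. They are concentrated in degrees $0,\dots,3$.

The category $\cL$ is Morita equivalent to that of perfect complexes on $X$. It is smooth and proper, and has a volume of dimension $3$ of either type. The derived category of $\cL$-bimodules is the quasi-coherent derived category of $X\times X$, see \cite[\S8]{Toe}. Under this equivalence the diagonal bimodule corresponds to the structure sheaf of the diagonal, and the representable bimodules to the line bundles $\cO(m)\boxtimes\cO(n)$.

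Put $\Lambda:=\HH^\bullet(\cL)$. The Hochschild-Kostant-Rosenberg decomposition \cite{Swa} gives $\Lambda^n\cong\bigoplus_{i+j=n}H^i(X,\Omega_X^{3-j})$. Hence
\begin{equation}\label{Lambda}
\Lambda=k\oplus\Lambda^3\oplus\Lambda^6,\qquad\dim\Lambda^3=74,\qquad\dim\Lambda^6=1 .
\end{equation}

\begin{lem}\label{w}
There are linearly independent classes $w_1,w_2\in\Lambda^3$ with $w_1w_2=0$ that are represented by cocycles without component of arity zero.
\end{lem}

\begin{proof}
A class $w\in\Lambda^3$ induces an element $w_G\in\Ext^3_X(G,G)$ for every perfect complex $G$. Its Serre trace is the pairing of $w$ with the Chern character of $G$, and so depends only on the class of $G$ in $K_0(X)$, additively \cite{CW}. For a line bundle $G$, the trace $\Ext^3_X(G,G)\to k$ is bijective. The classes of the $\cO(n)$ come from $K_0(\mathbb P^3)\cong\mathbb Z^4$. Hence
\[
W:=\{w\in\Lambda^3\mid w_{\cO(n)}=0\text{ for all }n\}
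\]
has dimension at least $70$. The arity zero component of a cocycle representing $w$ represents the family $(w_{\cO(n)})_n$. For $w\in W$ it can therefore be removed by subtracting a coboundary. Finally, the product is an alternating form $W\times W\to\Lambda^6\cong k$, so $W$ contains an isotropic plane.
\end{proof}

\subsection{The deformation}

Let $K$ be one of the following two subalgebras of $P$, with zero differential:
\[
K:=\begin{cases}\textstyle\bigwedge(a,b,c)&\text{in the proper case,}\\ k[x,y,z]&\text{in the smooth case.}\end{cases}
\]
The algebra $K$ is proper, resp.\ smooth. It has a volume of dimension $-3$ that is homogeneous for the multiweight, namely the coefficient of $abc$, resp.\ the form $dx\,dy\,dz$. In both cases $\HH^\bullet(K)=P$ as Gerstenhaber algebras: the three generators that are not in $K$ are, up to sign, the partial derivatives.

The operator $\Delta_v$ of this volume preserves multiweights. Each of $1,a,b,c,x,y,z$ has the lowest degree occurring in its multiweight, so $\Delta_v$ kills all of them. By \eqref{calc}, it coincides with $\Delta_P$.

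Put $A_0:=\cL\otimes K$. By \eqref{kunneth}, it has a homogeneous volume $v_0$ of dimension $0$, with
\[
\HH^\bullet(A_0)=\Lambda\otimes P,\qquad\Delta_0:=\Delta_{v_0}=1\otimes\Delta_P.
\]
The bracket is $\Lambda$-bilinear, and $\Lambda$ has multiweight zero. We shift the multiweight on $V(A_0)$ so that $v_0$ has multiweight zero.

Let $C_j\subseteq C^\bullet(A_0)$ and $V_j\subseteq V(A_0)$ be the direct summands consisting of the elements that are homogeneous of weight $j$. Their cohomology is $(\Lambda\otimes P)_j$, resp.\ $(\Lambda\otimes P)_jv_0$. Before the shift, $V(A_0)$ had weights at most $0$ and $v_0$ had weight $-2$. Hence
\begin{equation}\label{top}
C_j\ \text{is acyclic and}\ V_j=0\qquad\text{for }j\geq3 .
\end{equation}
We deform $A_0$ in the direction of the class
\[
S:=w_1\sigma_1+w_2\sigma_2,
\]
which has degree $2$ and weight $1$.

\begin{prop}\label{MC}
There are cochains $\mu_j\in C_j$ of degree $2$, for $j\geq1$, and elements $\nu_j\in V_j$ of degree $0$, for $j=0,1,2$, with the following properties.
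\begin{enumerate}
\item The cochain $\mu_1$ represents $S$, and $\nu_0$ represents $(1+h)v_0$.
\item The sum $\mu=\sum_j\mu_j$ satisfies the Maurer-Cartan equation and has no component of arity zero.
\item The sum $\nu=\nu_0+\nu_1+\nu_2$ satisfies $(\pl+L_\mu)\nu=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Call an element \emph{admissible} if it is a finite sum of elements that are homogeneous for the multiweight and have nonnegative $c$-weight. An admissible coboundary has an admissible primitive.

The classes $S$ and $(1+h)v_0$ are admissible. Choose admissible representatives $\mu_1$ and $\nu_0$. In the proper case, represent $w_1a$ and $w_2b$ by extending the cocycles of Lemma \ref{w} $K$-multilinearly and multiplying by $a$, resp.\ $b$.

All products $w_iw_j$ vanish, so $\{S,S\}=0$. Choose an admissible $\mu_2$ with
\[
\delta\mu_2+\tfrac12\{\mu_1,\mu_1\}=0.
\]
By \eqref{cartan} and Lemma \ref{poly}~(i), the class of $L_{\mu_1}\nu_0$ is
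\[
\pm\sum_iw_i\big(\Delta_P(\sigma_i(1+h))+\sigma_i\Delta_P(1+h)\big)v_0=0.
\]
Choose an admissible $\nu_1$ with $\pl\nu_1+L_{\mu_1}\nu_0=0$. These equations imply that
\[
o:=L_{\mu_1}\nu_1+L_{\mu_2}\nu_0
\]
is a $\pl$-cocycle. It is admissible, of degree $1$ and weight $2$.

The weight $2$ part of $P$ is spanned by the elements $abz^n$ and $\Omega z^n$. By \eqref{Lambda}, the part of $\Lambda\otimes P$ of degree $1$ and weight $2$ is therefore
\[
k\,\Omega z^2\oplus\Lambda^3ab .
\]
Since $\Omega z^2$ has $c$-weight $-1$, the class of $o$ is $w\,ab\,v_0$ for some $w\in\Lambda^3$.

We are free to add to $\mu_2$ a cocycle representing $\pm w\,\Omega z$, which has degree $2$ and weight $2$. As $\Omega h=\Omega c=0$, equation \eqref{cartan} shows that this changes the class of $o$ by
\[
\pm\Delta_0(w\,\Omega z)v_0=\pm w\,ab\,v_0.
\]
With the appropriate sign, $o$ becomes a coboundary, and we choose $\nu_2$ with $\pl\nu_2+o=0$.

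For $j\geq3$, the obstruction to solving the Maurer-Cartan equation in weight $j$ is a cocycle in $C_j$. By \eqref{top}, we can thus choose the $\mu_j$ inductively. The weights of $A_0$ are bounded above, so $\sum_j\mu_j$ is a finite sum on any given arguments. Property (iii) holds in weights $0,1,2$ by construction, and in higher weights by \eqref{top}.

It remains to consider the arity zero component of $\mu$. It consists of endomorphisms in $A_0$ of degree $2$ and positive weight. In the smooth case there are none. In the proper case they lie in $\cL^3a\oplus\cL^3b$, because $\cL$ vanishes in degrees above $3$. These components are zero by our choice of $\mu_1$.
\end{proof}

For the rest of this section and the next, $A$ denotes the $A_\infty$-category obtained by adding $\mu$ to the structure maps of $A_0$. The spaces
\[
F^jC:=\prod_{i\geq j}C_i\subseteq C^\bullet(A),\qquad F^jV:=\bigoplus_{i\geq j}V_i\subseteq V(A)
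\]
are subcomplexes.

\subsection{Finiteness}

The filtration on $C^\bullet(A)$ is not exhaustive, so we must show that it sees all of the cohomology. We use the Rees construction.

Let $\hbar$ have degree $0$ and weight $-1$. Let $\cA$ be $A_0[\hbar]$ with $\sum_j\hbar^j\mu_j$ added to its structure maps. It is weight graded, and it specialises to $A_0$ at $\hbar=0$ and to $A$ at $\hbar=1$. Let $\cD$ be the derived category of weight graded $\cA$-bimodules over $k[\hbar]$. For $M\in\cD$, write $\overline M$ and $M^\circ$ for the derived specialisations at $\hbar=0$ and $\hbar=1$.

Call $M$ \emph{free} if it is a finite sum of representable bimodules with shifted weights. Call it \emph{bounded} if its cohomology vanishes in all sufficiently large weights. If $M$ is bounded and $\ell$ is a pair of objects, then
\begin{equation}\label{nak}
H^i\big(\overline M(\ell)\big)=0\quad\Longrightarrow\quad H^i\big(M(\ell)\big)=0 .
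\end{equation}
Indeed, $\hbar$ then acts surjectively on $H^i(M(\ell))$, and it lowers the weight.

\begin{prop}\label{finite}
\
\begin{enumerate}
\item In the proper case, $A$ is proper. In the smooth case, $\cA$ is a perfect object of $\cD$, and $A$ is smooth.
\item The inclusion $\bigcup_jF^jC\subseteq C^\bullet(A)$ is a quasi-isomorphism.
\item The category $A$ is Morita equivalent to a dg algebra.
\end{enumerate}
\end{prop}

\begin{proof}
For $M\in\cD$, let $\RHom(M,\cA)_j$ be the complex of derived morphisms of weight $j$. There is a natural map
\[
\rho_M\colon\varinjlim_{j\to-\infty}\RHom(M,\cA)_j\longrightarrow\RHom_\Ae(M^\circ,A),
\]
where the transition maps are given by $\hbar$. It is a quasi-isomorphism for free $M$, hence for perfect $M$. The bar resolution identifies $\RHom(\cA,\cA)_j$ with $F^jC$, and $\rho_\cA$ with the inclusion in (ii).

\emph{The smooth case.} The enveloping category $R=\cA\otimes_{k[\hbar]}\cA^{\rm op}$ is concentrated in weights at most $0$. Its weight zero part $R_0$ is both a subcategory and a quotient of $R$. For a bounded $M$, put $T(M):=R_0\otimes_R^{\mathbf L}M$.

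If $j$ is the top weight of $M$, then $T(M)_j\simeq M_j$. In particular, $T(M)=0$ forces $M=0$. The cone $M'$ of $R\otimes^{\mathbf L}_{R_0}M_j\to M$ has weights less than $j$, and $T(M')$ is the part of $T(M)$ of weights less than $j$. By induction on the number of weights of $T(M)$, it follows that $M$ is perfect whenever $T(M)$ is.

The projection $R\to R_0$ factors through $R/\hbar=A_0^{\rm e}$. So $T(\cA)=R_0\otimes^{\mathbf L}_{A_0^{\rm e}}A_0$, which is perfect because $A_0$ is smooth. This proves (i) and (ii). The diagonal bimodule of $A$ now lies in the thick subcategory generated by finitely many representables $A(-,L_i)\otimes A(L_i',-)$. Tensoring with an arbitrary module shows that $\bigoplus_iL_i$ generates the derived category of $A$, which gives (iii).

\emph{The proper case.} The weight filtration on each morphism complex of $A$ is finite, with associated graded that of $A_0$. This proves (i).

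Say that $M\in\cD$ has \emph{level $N$} if it is bounded and $\overline M$, restricted to $\cL$ and summed over all weights, is a bounded complex with coherent cohomology on $X\times X$ whose cohomology sheaves lie in degrees at most $-N$. Since $K$ is finite dimensional and sits in degrees at most $0$, free bimodules and $\cA$ itself have level $0$. As $\dim(X\times X)=6$, we see from \eqref{nak} that
\begin{equation}\label{vanish}
H^i(M(\ell))=0\qquad\text{for all $\ell$ and all $i>6-N$, if $M$ has level $N$.}
\end{equation}

Let $M$ have level $N$. Choose $n$ so large that all cohomology sheaves of $\overline M$, twisted by $\cO(n)\boxtimes\cO(n)$, are globally generated and have no higher cohomology. Let $\ell$ be the pair of objects whose representable $\cL$-bimodule is $\cO(-n)\boxtimes\cO(-n)$. Then $H^{-N}(\overline M(\ell))$ is the space of sections of the twisted sheaf $\mathcal H^{-N}(\overline M)$, and $H^{1-N}(\overline M(\ell))=0$. By \eqref{nak}, also $H^{1-N}(M(\ell))=0$. Hence
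\[
H^{-N}(M(\ell))\to H^{-N}(\overline M(\ell))
\]
is surjective. Lifting a homogeneous basis gives a morphism $Q[N]\to M$, with $Q$ free, whose reduction is surjective on $\mathcal H^{-N}$. Its cone has level $N+1$.

Starting from $M^0=\cA$, we obtain triangles
\[
Q^N[N]\to M^N\to M^{N+1}
\]
with $Q^N$ free and $M^N$ of level $N$. The fibre $G^N$ of $\cA\to M^N$ is perfect. By \eqref{vanish}, the homotopy colimit of the $M^N$ is zero. So $M^N$ is a sequential homotopy colimit of iterated extensions of the $Q^i[i]$ with $i\geq N$.

Now $\cA$ and $A$ have cohomology only in degrees at least $-3$. Both the source and the target of $\rho_{M^N}$ therefore have cohomology only in degrees at least $N-3$. Since $\rho_{G^N}$ is a quasi-isomorphism and $N$ is arbitrary, so is $\rho_\cA$. This proves (ii).

For (iii), take $N=7$ and any object $L$. By \eqref{vanish}, the identity of $L$ lifts to $H^0$ of $(G^7)^\circ(L,L)$. So $A(-,L)$ is a retract of the module $(G^7)^\circ(-,L)$. The latter is built from the finitely many objects that occur in $Q^0,\dots,Q^6$, and these do not depend on $L$. Their sum is a generator.
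\end{proof}

\subsection{The volume}

\begin{prop}\label{volume}
The class of $\nu$ is a volume of dimension $0$ on $A$. Moreover, there is a cocycle of degree $-1$ in $F^0C$ whose weight zero component represents $c\in\Lambda\otimes P$.
\end{prop}

\begin{proof}
The element $\nu_0+\hbar\nu_1+\hbar^2\nu_2$ defines, up to our shift of weights, a morphism in $\cD$
\[
\varphi\colon\cA\to\Hom_{k[\hbar]}(\cA,k[\hbar]),\qquad\text{resp.}\qquad\varphi\colon\cA^!\to\cA .
\]
Both duals are bounded, and their formation commutes with specialising $\hbar$. In the proper case this is because $A_0$ has finitely many weights. In the smooth case it is because $\cA$ is perfect.

At $\hbar=0$, the morphism $\varphi$ is the one associated with $(1+h)v_0$. It is invertible, since $1+h$ is a unit. By \eqref{nak}, the cone of $\varphi$ is zero. Setting $\hbar=1$ shows that $\nu$ is a volume.

Composition with $\varphi$ gives an isomorphism $H(F^0C)\to H(F^0V)$. On weight zero components it induces multiplication by $(1+h)v_0$. Since $B$ preserves weights, $-B\nu$ is a cocycle in $F^0V$. By Lemma \ref{poly}~(i), its weight zero component represents
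\[
-\Delta_0(1+h)v_0=c\,v_0=c(1+h)v_0.
\]
Any cocycle representing its preimage in $H^{-1}(F^0C)$ has the required property.
\end{proof}

\section{\texorpdfstring{$\Ext$}{Ext} is not a Batalin-Vilkovisky algebra}\label{notBV}

\begin{theorem}\label{main}
In both the proper and the smooth case, $H:=\HH^\bullet(A)$ satisfies the hypotheses of Proposition \ref{cert}. In addition, $H^{-3}\subseteq F^2$ and $H^n=0$ for $n<-3$.
\end{theorem}

\begin{proof}
Let $F^jH$ be the image of $H(F^jC)$ in $H$. This filtration is exhaustive by Proposition \ref{finite}~(ii). The complex $F^3C$ is complete and has acyclic graded pieces by \eqref{top}. So it is acyclic, and $F^3H=0$. The spectral sequence of $\bigcup_jF^jC/F^3C$ is that of an exhaustive filtration with a last step, and hence converges to $H$. It starts with
\[
E_1=\Lambda\otimes P,\qquad d_1=\{S,-\},
\]
and $d_m$ raises the degree by $1$ and the weight by $m$.

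By the \emph{symbol} of a cocycle in $F^jC$ we mean the class in $E_1$ of its component of weight $j$. The cup product and the bracket of $C^\bullet(A)$ respect the filtration and induce those of $A_0$ on the associated graded. So the symbol of a product or bracket is the product or bracket of the symbols. Since $F^3C$ is acyclic, two cocycles in $F^2C$ with the same symbol are cohomologous.

\emph{The classes.} For $g\in P$ we have
\[
d_1g=\pm\big(w_1\{\sigma_1,g\}+w_2\{\sigma_2,g\}\big).
\]
As $w_1$ and $w_2$ are linearly independent, $P\cap\ker d_1=Z$. The elements $\bar p,\bar q\in Z$ of Lemma \ref{poly} have weight $1$, so their higher differentials have weight at least $3$ and vanish. They are therefore symbols of cocycles, whose classes we call $p,q\in F^1H^1$. Proposition \ref{volume} provides a cocycle with symbol $\bar\theta=c$, whose class we call $\theta\in F^0H^{-1}$.

\emph{Condition \eqref{size}.} By \eqref{Lambda}, the page $E_1$ vanishes in degrees below $-3$, and
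\[
E_1^{-3}=k\,\Omega,\qquad E_1^{-2}=\langle ab,ac,bc\rangle,\qquad E_1^0=P^0\oplus\Lambda^3\Omega .
\]
The first space has weight $2$, and the second has weights $1$ and $2$. This proves the assertions about negative degrees. The summand $\Lambda^3\Omega$ has weight $2$. So by Lemma \ref{poly}~(ii), the $d_1$-cocycles of degree $0$ and weight at most $1$ are spanned by $1$, $\bar\theta\bar p$ and $\bar\theta\bar q$. These are the symbols of $1$, $\theta p$ and $\theta q$, which therefore span $H^0/F^2H^0$.

\emph{Condition \eqref{rel}.} Both sides of each relation are represented by cocycles in $F^2C$. Their symbols agree by Lemma \ref{poly}~(iii). Hence the relations hold in $H$.

\emph{Condition \eqref{nonzero}.} The symbol $b+x\Omega$ of $\beta$ has degree $-1$ and weight $1$. No differential hits it, since $E_1^{-2}$ has no part of weight at most $0$. So $\beta\notin F^2H$. The symbol $ab$ of $\{\theta,r\}$ has degree $-2$ and weight $2$. No differential hits it either, since $E_1^{-3}$ has no part of weight at most $1$. So $\{\theta,r\}\neq0$.
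\end{proof}

\begin{proof}[Proof of Theorem \ref{A} for $d=0$]
By Propositions \ref{finite} and \ref{volume}, the category $A$ is Morita equivalent to a proper, resp.\ smooth, dg algebra with a volume of dimension $0$. By Theorem \ref{main} and Proposition \ref{cert}, its Hochschild cohomology has no BV operator.
\end{proof}

\section{Examples and applications}

In this section, $A$ is one of the two dg algebras just constructed, $v$ is its volume, and $H=\HH^\bullet(A)$. For a smooth proper variety $Y$ of dimension $d$ with trivial canonical bundle, let $A_Y$ be a dg algebra Morita equivalent to the category of perfect complexes on $Y$. Then $A_Y\otimes A$ is proper, resp.\ smooth, and weakly Calabi-Yau of dimension $d$. Its cohomology is described by \eqref{kunneth}.

\subsection{Higher dimensions}\label{higher}

\begin{proof}[Proof of Theorem \ref{A} for $d\geq3$]
Let $Y$ be a rigid Calabi-Yau $d$-fold, so that $H^1(Y,T_Y)=0$ and $H^i(Y,\cO_Y)=0$ for $0<i<d$. For $d=3$ we may take $Y=X$. In general, Cynk and Hulek \cite[\S3]{CH} construct Calabi-Yau $d$-folds over $\mathbb Q$, resolving quotients of $E^d$, whose middle cohomology is spanned by $H^{d,0}$, $H^{0,d}$ and algebraic classes. For $d\geq3$ they have $h^{d-1,1}=0$ and hence are rigid.

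By the Hochschild-Kostant-Rosenberg decomposition and Hodge symmetry, $\HH^0(A_Y)=k$, and $\HH^i(A_Y)=0$ for $i<0$ and for $i=1,2$. Filter $H':=\HH^\bullet(A_Y)\otimes H$ by the subspaces $\HH^\bullet(A_Y)\otimes F^jH$. By Theorem \ref{main},
\[
(H')^{-2}=H^{-2},\qquad(H')^0=H^0\oplus\big(\HH^3(A_Y)\otimes H^{-3}\big),
\]
and the last summand lies in $F^2$. So Proposition \ref{cert} applies to $H'=\HH^\bullet(A_Y\otimes A)$, with the same classes $\theta,p,q$.
\end{proof}

\subsection{Cyclic structures}

\begin{proof}[Proof of Corollary \ref{B}]
Each of the three structures would give a BV operator on the Gerstenhaber algebra in Theorem \ref{A}. For (i), this follows from Proposition \ref{curv} and Morita invariance. For (ii), it holds because the homology of the framed little discs operad is the BV operad \cite{Get2}. For (iii), it is Menichi's theorem that the cohomology of a cyclic operad with multiplication is a BV algebra \cite[Thm.~1.4]{Men1}.
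\end{proof}

\subsection{BV operators that do not come from a volume}

\begin{proof}[Proof of Theorem \ref{C}]
Take $Y=E^d$. Then $\HH^\bullet(A_Y)$ is an exterior algebra on $2d$ generators of degree $1$. Let $t$ be one of them, and $\pl_t$ the corresponding odd derivation.

By Proposition \ref{curv}, the operator $N:=(\Delta_v')^2=\{\theta_v,-\}$ is a derivation of $H$ of degree $-2$. It commutes with $\Delta_v'$. Extend both operators to $H'=\HH^\bullet(A_Y)\otimes H$, and put
\[
D:=\Delta_v'+\pl_t-tN .
\]
The last two terms are derivations of degree $-1$, so $D$ generates the bracket. They anticommute with $\Delta'_v$, and $(\pl_t-tN)^2=-N$. Hence $D^2=0$, and $H'$ is a BV algebra.

Suppose that $A_Y\otimes A$ has a Calabi-Yau structure. Its underlying volume is the product volume multiplied by a homogeneous unit $g\in H'$, and $(1\otimes\Delta_v)g=0$. The augmentation of $\HH^\bullet(A_Y)$ gives an algebra map $H'\to H$. It sends $g$ to a homogeneous unit $g_0$ with $\Delta_v(g_0)=0$. Thus $g_0v$ is a volume on $A$ that is killed by $B$. By Proposition \ref{curv}, $H$ is then a BV algebra, contrary to Theorem \ref{A}.
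\end{proof}

\begin{rem}
We have not treated positive characteristic, nor decided whether Theorem \ref{A} holds for $d=1,2$ or $d<0$. Our obstruction also needs cohomology in negative degrees. It therefore says nothing about the question of \cite{LZZ} on ordinary Frobenius algebras with non-semisimple Nakayama automorphism, for which see \cite{BIKLZ}.
\end{rem}

\end{document}
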